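\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Span}{\mathrm{span}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}

\title[Localization below the width]{Localization of minimal hypersurfaces below the width in all dimensions}
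\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a complete manifold of any dimension at least three, a nontrivial min-max problem forces a minimal hypersurface through the span of the given sweepout, with area at most the width and with index at most one, whatever the number of parameters. This improves the dimension range, the area bound and the index bound in a theorem of Stryker. The area bound cannot be made an equality, even if multiplicities and further components are allowed. As an application, balanced manifolds of every dimension at least three contain minimal hypersurfaces of finite area and index at most one.
\end{abstract}

\maketitle

\section{Introduction}

Min-max theory \cite{pitts, SS} turns a family of hypersurfaces whose area cannot be pulled down into a minimal hypersurface. The area of the result is controlled by the width of the family, and its index by the number of parameters. Its position is not controlled. In a non-compact manifold this is an obstacle even to existence, since the construction may escape to infinity. We study the problem of finding a minimal hypersurface that meets the region swept out by a given family.

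\subsection{Previous work}
Let $(M^{n+1},g)$ be complete. The following results are the closest to ours.

\begin{itemize}
\item Montezuma \cite{montezuma} finds a minimal hypersurface meeting a given mean concave domain, under assumptions on the geometry at infinity.
\item Chambers and Liokumovich \cite{CL} work with one parameter in all dimensions $n+1\ge3$. They find a minimal hypersurface passing arbitrarily close to a domain whose width is large compared with the area of its boundary. Dey \cite{dey_fv} gives an Allen--Cahn version of their argument, with solutions of index at most one.
\item Song \cite{song}, following Gromov \cite{gromov}, shows for $n+1\le7$ that a compact domain either has a singular mean convex foliation or meets a minimal hypersurface of finite area and index at most one.
\item Stryker \cite[Theorem 1.1]{stryker} treats a $k$-parameter family $\Phi_0$ whose width $\bL(\Phi_0,M)$ exceeds the areas of its boundary slices. For $3\le n+1\le7$ he finds a minimal hypersurface that meets the span of $\Phi_0$, has index at most $k$, and has area at most $\bL(\Phi_0,\Span(\Phi_0))$. The last quantity is the width among families confined to small neighborhoods of the span, so it is at least $\bL(\Phi_0,M)$.
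\end{itemize}
See \cite{stryker_pmc, CDLZZ} for related work on prescribed mean curvature. Stryker's proof relies on bumpy metrics and on the multiplicity one theorem \cite{zhou}, and it repeats the min-max procedure in smaller and smaller domains. This leaves three questions.
\begin{itemize}
\item \emph{Is the result true when $n+1\ge8$?}
\item \emph{Can the area be bounded by the width in $M$ itself?}
\item \emph{Is the index bound $k$ the right one?}
\end{itemize}

\subsection{Min-max localization}
We answer the first two questions positively, and we replace $k$ by $1$. The definitions are in \S\ref{sec:setup}. Two of them are new, and both depend only on the boundary family $\Phi_0|_Z$. The \emph{connecting width} $\bL_1(\Phi_0,M)$ is the least area needed to join any two boundary slices by a path. The \emph{boundary span} $\Span_Z(\Phi_0)$ consists of the boundary slices and the regions between them.

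\begin{theorem}\label{thm:main}
Let $(M^{n+1},g)$ be complete and connected, of dimension $n+1\ge3$. Let $X$ be a connected cubical complex of any dimension $k$, let $Z\subset X$ be a nonempty subcomplex, and let $\Phi_0:X\to\cC(M)$ be $\bF$-continuous. Suppose that
\[ \bL(\Phi_0,M)>\sup_{z\in Z}\cH^n(\partial^*\Phi_0(z)). \]
Then $M$ contains a connected complete embedded minimal hypersurface $\Sigma$, smooth outside a closed set of dimension at most $n-7$, such that
\begin{itemize}
\item $\cH^n(\Sigma)\le \bL_1(\Phi_0,M)\le\bL(\Phi_0,M)$,
\item $\ind(\Sigma)\le1$,
\item $\Sigma$ meets the subset $\Span_Z(\Phi_0)$ of $\Span(\Phi_0)$.
\end{itemize}
If $Z$ is connected, then $\cH^n(\Sigma)\le\sup_{z\in Z}\cH^n(\partial^*\Phi_0(z))$ and $\Sigma$ meets $\Span(\Phi_0|_Z)$.
\end{theorem}

The last case includes $(X,Z)=(I^k,\partial I^k)$ for $k\ge2$, where the area of $\Sigma$ is therefore strictly less than the width. If $X$ is disconnected and each component meets $Z$, the theorem can be applied to a component realizing the width. The area and index bounds are attained on the round sphere, and the statement is false for $n+1=2$ (see \S\ref{sec:sharp}).

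One might hope for more, namely that $\Sigma$ is part of a min-max varifold of mass exactly $\bL(\Phi_0,M)$. This is false.

\begin{theorem}\label{thm:example}
There are a metric on $M=S^1\times S^2$ and a path $\Phi_0$ satisfying the hypotheses of Theorem \ref{thm:main}, with $(X,Z)=([0,1],\{0,1\})$, such that no stationary integral varifold of mass $\bL(\Phi_0,M)$ has support meeting $\Span(\Phi_0)$.
\end{theorem}

\subsection{Balanced manifolds}
Following \cite{stryker}, a non-compact manifold is called balanced if its ends can be divided into two groups with the same least cross-sectional area at infinity (see \S\ref{sec:balanced}). We remove the restriction $n+1\le7$ from \cite[Theorem 1.2]{stryker}.

\begin{theorem}\label{thm:balanced}
A complete balanced manifold of dimension $n+1\ge3$ contains a complete embedded minimal hypersurface of finite area and index at most one, smooth outside a closed set of dimension at most $n-7$.
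\end{theorem}

When the volume is finite, this also follows from \cite{dey_fv, gaspar}.

\subsection{Sketch of the proof of Theorem \ref{thm:main}}
We do not run a $k$-parameter min-max procedure. We assume that no minimal hypersurface with the stated bounds comes near the boundary span, and we fill in $\Phi_0|_Z$ with an arbitrarily small increase of area.

First we cut a large compact domain along finitely many such hypersurfaces, until further cuts remove almost no volume. In each remaining piece, a local minimizer of perimeter with low area is almost empty or almost full. Next we shrink each boundary slice by small steps, minimizing perimeter at each step. If all slices shrink to almost nothing, then the submodularity of perimeter lets us combine these descents into a contraction of the whole family. The same is true if all slices can be expanded to almost everything.

If neither happens, we find a \emph{core}, that is, a set which cannot be shrunk slightly without gaining perimeter, and a path of low area that crosses it. A one-parameter argument for the Allen--Cahn energy then produces a minimal hypersurface of index at most one whose complement has no such core. We include hypersurfaces of this kind among the cuts from the start, and so we reach a contradiction.

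Several ingredients come from earlier work. Cutting along minimal hypersurfaces down to a domain of least volume is an idea of \cite{song}, and cutting is also the basis of \cite{stryker}. Truncation by one-sided minimizers is used for one-parameter families in \cite{CL, dey_fv}. Our interpolation lemmas are variants of those in \cite{pitts, MN}. The treatment of walls as thin obstacles goes back to \cite{DCP}, the Allen--Cahn barriers to \cite{KS}, and the monotone orbits leaving an unstable solution to \cite{matano}.

\section{Setup and Notation}\label{sec:setup}

Throughout, $(M^{n+1},g)$ is complete and connected, and $n\ge2$. Sets are identified when they differ by a null set. We write $|\Omega|$ for volume, $\Omega^{(1)}$ for the set of points of density one, $P(\Omega;\cdot)$ for the perimeter measure, $\partial\Omega$ for its support, and $P(\Omega)=\cH^n(\partial^*\Omega)$ for its mass. We use the standard theory of sets of finite perimeter \cite{AFP}, in particular the submodularity inequality
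\[ P(\Omega\cap\Omega';\cdot)+P(\Omega\cup\Omega';\cdot)\le P(\Omega;\cdot)+P(\Omega';\cdot). \]

\begin{definition}[Families and their span]
Let $\cC(M)$ be the class of sets of finite perimeter with $\partial\Omega$ compact. The flat distance is $|\Omega\triangle\Omega'|$, and the $\bF$-distance is the flat distance plus the varifold $\bF$-distance between the reduced boundaries. The \emph{span} of a map $\Phi:X\to\cC(M)$ is the closure of $\bigcup_x\partial\Phi(x)$. As in \cite{stryker}, all families, paths and homotopies are understood to have compact span.
\end{definition}

By Reshetnyak's theorem, a flat-continuous family is $\bF$-continuous exactly when its perimeter is continuous. A flat-continuous family with connected parameter space is constant outside its span.

Let $X$, $Z$ and $\Phi_0$ be as in Theorem \ref{thm:main}, and put
\[ S:=\sup_{z\in Z}P(\Phi_0(z)). \]

\begin{definition}[Width]
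Let $\Pi$ be the set of sequences of $\bF$-continuous maps $\Phi_i:X\to\cC(M)$ for which there are flat-continuous homotopies $\Psi_i$ from $\Phi_0$ to $\Phi_i$ with $\bF(\Psi_i(s,z),\Phi_0(z))\to0$ uniformly on $[0,1]\times Z$. Then
\[ \bL(\Phi_0,M):=\inf_{\{\Phi_i\}\in\Pi}\ \limsup_{i\to\infty}\ \sup_{x\in X}P(\Phi_i(x)). \]
\end{definition}

For non-compact $M$, sets with empty boundary are excluded in \cite{stryker}. This does not change the width, since one can begin $\Psi_i$ by growing a tiny ball outside its span and then take symmetric differences with that ball.

\begin{definition}[Connecting width]
We let $\bL_1(\Phi_0,M)$ be the infimum of the numbers $c$ such that any two sets $\Phi_0(z)$, $\Phi_0(z')$ with $z,z'\in Z$ are joined by a flat-continuous path in $\cC(M)$ with perimeters at most $c$.
\end{definition}

\begin{definition}[Boundary span]
Let $O_0$ be the largest open set that is disjoint from every $\Phi_0(z)$, $z\in Z$, and let $O_1$ be the largest open set that is contained in every $\Phi_0(z)$, $z\in Z$. We put $\Span_Z(\Phi_0):=M\setminus(O_0\cup O_1)$.
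\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item We have $\Span_Z(\Phi_0)\subset\Span(\Phi_0)$ and $S\le\bL_1(\Phi_0,M)\le\bL(\Phi_0,M)$.
\item If $Z$ is connected, then $\Span_Z(\Phi_0)=\Span(\Phi_0|_Z)$ and $\bL_1(\Phi_0,M)=S$.
\item If $\Phi:X\to\cC(M)$ is $\bF$-continuous and $\Phi=\Phi_0$ on $Z$, then $\bL(\Phi_0,M)\le\sup_xP(\Phi(x))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The statements about spans hold because connected families are constant outside their span. To join $\Phi_0(z)$ to $\Phi_0(z')$, follow $\Psi_i(\cdot,z)$, then $\Phi_i$ along a path in $X$, and then $\Psi_i(\cdot,z')$ backwards. If $Z$ is connected, follow $\Phi_0$ along a path in $Z$ instead. For (3), note that $\Phi$ and $\Phi_0$ agree outside a compact set. Cover it by finitely many small balls, let these grow one after another from their centers, and replace $\Phi_0(x)$ by $\Phi(x)$ on their union. This is a flat-continuous homotopy which is constant on $Z$.
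\end{proof}

\begin{definition}[Minimal hypersurface]
A \emph{minimal hypersurface} in an open set $O\subset M$ is a relatively closed set $\Sigma\subset O$, possibly empty or disconnected, such that
\begin{itemize}
\item $\Sigma$ is the closure in $O$ of its smooth embedded part,
\item the remaining singular set has dimension at most $n-7$ (it is empty if $n\le6$),
\item the multiplicity one varifold of $\Sigma$ is stationary in $O$.
\end{itemize}
Its index is that of the second variation on compactly supported normal vector fields on the smooth part.
\end{definition}

We quote two compactness theorems.

\begin{theorem}[\cite{SS, sharp, dey_cpt}]\label{thm:compactness}
Let $\Sigma_j$ be minimal hypersurfaces in open sets that exhaust $M$, with $\ind(\Sigma_j)\le1$ and $\limsup\cH^n(\Sigma_j)\le\Lambda$. Then a subsequence converges locally in the Hausdorff sense to a minimal hypersurface $\Sigma$ in $M$ with $\ind(\Sigma)\le1$ and $\cH^n(\Sigma)\le\Lambda$.
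\end{theorem}

The ambient manifold is closed in \cite{sharp, dey_cpt}, but the argument is local. Each $\Sigma_j$ is stable in one of any two disjoint open sets, so a subsequence is stable near every point but at most one. Away from that point, \cite{SS} gives the regularity of the limit and smooth convergence on its smooth part, and the index bound passes to the limit. For $n\le6$, \cite{SS} also removes the exceptional point.

Let $W$ be a smooth even function that equals a multiple of $(1-u^2)^2$ on $[-2,2]$, is convex for $|u|\ge1$, and is quadratic for large $|u|$. We normalize it by $\int_{-1}^1\sqrt{2W}=1$. The Allen--Cahn energy is
\[ \cE_\eps(u)=\int\frac\eps2|\nabla u|^2+\frac1\eps W(u), \]
and its critical points are called \emph{solutions}. By the Modica--Mortola theorem \cite{modica}, on a compact domain every sequence with bounded energy and $\eps\to0$ subconverges in $L^1$ to some $2\chi_E-1$, and the relative perimeter of $E$ is at most the lower limit of the energies. Conversely, every $E$ has a \emph{recovery sequence}, along which the energies converge to the perimeter.

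\begin{theorem}[\cite{HT, TW, guaraco, gaspar}]\label{thm:AC}
Let $O$ be the interior of a compact domain in $M$. Let $v_j:O\to[-1,1]$ be solutions with parameters $\eps_j\to0$, energy at most $\Lambda$ and index at most one. Then there are a subsequence and a minimal hypersurface $\Sigma$ in $O$ with $\cH^n(\Sigma)\le\Lambda$ and $\ind(\Sigma)\le1$, such that on each compact subset of $O\setminus\Sigma$ the energy of $v_j$ tends to $0$ and $|v_j|\to1$ uniformly.
\end{theorem}

For the local form of the regularity statement, see \cite[Theorem 2.1]{dey_fv}. The index bound is \cite[Theorem A]{gaspar}. It is stated there for closed manifolds, and its proof uses only variations supported near compact subsets of the smooth part of $\Sigma$.

\section{Interpolation}\label{sec:interp}

In \S\S\ref{sec:interp}--\ref{sec:compact} we fix a compact connected smooth domain $D\subset M$, where $D=M$ is allowed if $M$ is closed, and a set $A\in\cC(M)$ with $\partial A\subset\Int D$. Let $\cS$ be the class of sets in $\cC(M)$ that agree with $A$ outside $D$. An \emph{interval} is a class $[\Omega',\Omega'']=\{\Omega\in\cS\mid\Omega'\subset\Omega\subset\Omega''\}$ with $\Omega',\Omega''\in\cS$. A \emph{$\delta$-chain} is a finite sequence of sets in which consecutive sets have flat distance at most $\delta$.

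\begin{lemma}\label{lem:replace}
There is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$, depending only on $D$ and tending to $0$ at $0$, with the following property. Let $C$ minimize perimeter in an interval $[\Omega',\Omega'']$ with $|\Omega''\setminus\Omega'|\le\delta$. Then $D$ is covered by small geodesic balls $B_1,\dots,B_m$ of radius at most $\omega(\delta)$, whose centers can be taken outside any given null set, such that
\[ P\big((C\cap V)\cup(H\setminus V)\big)\le P(H)+\omega(\delta) \]
for every $H\in[\Omega',\Omega'']$ and every $V=B_1\cup\dots\cup B_{l-1}\cup B'$, where $B'\subset B_l$ is a concentric ball.
\end{lemma}
\begin{proof}
For small $r$, cover $D$ by $m(r)$ open balls of radius $r$. The centers may be perturbed freely. By the coarea formula we can enlarge the radii, by a factor less than $2$, so that on each $\partial B_l$ the sets $\Omega'$ and $\Omega''$ have the same density, equal to $0$ or $1$, outside a subset of area at most $\delta/r$.

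Let $H'=(C\cap V)\cup(H\setminus V)$ and $H''=(H\cap V)\cup(C\setminus V)$. Both lie in the interval, so
\[ P(H')+P(H'')\le P(H)+P(C)+2m(r)\delta/r+cr^n, \]
where the last term accounts for $\partial B'$. Since $P(H'')\ge P(C)$, it suffices to let $\omega(\delta)$ be twice the infimum of $2r+2m(r)\delta/r+cr^n$ over small $r$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\Psi:X\to\cS$ be a map with $P(\Psi(x))\le c$ for all $x$. Suppose that $\Psi|_Z$ is $\bF$-continuous, and that every point of $X$ has a neighborhood whose image has flat diameter at most $\delta$. Then there is an $\bF$-continuous map $\Phi:X\to\cS$ with $\Phi=\Psi$ on $Z$ and $P(\Phi(x))\le c+k\,\omega(k\delta)$ for all $x$.
\end{lemma}
\begin{proof}
Choose $\rho>0$ so that $|\Psi(x)\triangle\Psi(x')|\le\delta$ whenever $|x-x'|\le3\rho$. Take a locally finite triangulation of $X\setminus Z$ in which each simplex $\sigma$ has diameter at most $\min\{\rho,\dist(\sigma,Z)\}$. For a vertex $v$ with $\dist(v,Z)\le\rho$, let $\Omega_v$ be the value of $\Psi$ at a nearest point of $Z$. For the other vertices let $\Omega_v=\Psi(v)$. Put
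\[ I_\sigma=\Big[\bigcap_{v\in\sigma}\Omega_v,\ \bigcup_{v\in\sigma}\Omega_v\Big], \]
and let $\delta_\sigma\le k\delta$ be the flat distance between the two ends of $I_\sigma$. By induction on $\dim\sigma$, we construct an $\bF$-continuous map $\Phi:\sigma\to I_\sigma$ with
\begin{equation}\label{eq:simplex}
P(\Phi(y))\le\max_{v\in\sigma}P(\Omega_v)+\dim\sigma\cdot\omega(\delta_\sigma).
\end{equation}
If $\delta_\sigma=0$, we take $\Phi$ constant and read $\omega(0)=0$. Otherwise let $C_\sigma$ minimize perimeter in $I_\sigma$, and take the balls of Lemma \ref{lem:replace}. View $\sigma$ as the cone over $\partial\sigma$. Along the segment from $y\in\partial\sigma$ to the apex, let the balls grow one after another, and replace $\Phi(y)$ by $C_\sigma$ on their union. This ends at $C_\sigma$, is flat-continuous, and satisfies \eqref{eq:simplex}.

To make the perimeter continuous, we choose the centers distinct from each other and from those used on the faces of $\sigma$. We also require that no small sphere about a center is charged by the perimeter measure of any $\Omega_v$ or $C_\tau$, for $v\in\sigma$ and $\tau\subset\sigma$. This excludes only a null set of centers. Indeed, a reduced boundary is tangent at $x$ to a sphere about $p$ only if $p$ lies on the normal geodesic through $x$, and Fubini's theorem applies. Small spheres with different centers meet in an $\cH^n$-null set.

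It follows that each stage of the construction replaces an $\bF$-continuous family $H(y)$ by $C_\sigma$ on a ball $B_t(p)$, where none of these sets charges a sphere about $p$. The resulting perimeter is
\[ P(C_\sigma;B_t(p))+P(H(y);M\setminus B_t(p))+\int_{\partial B_t(p)}|\chi_{C_\sigma}-\chi_{H(y)}|\,d\cH^n. \]
The first two terms are continuous in $(y,t)$ by weak continuity of the perimeter measures. So is the third, because the traces on two nearby spheres differ in $L^1$ by at most a multiple of the perimeter between them, and this is small.

Finally, let $y\in\sigma$ tend to $z\in Z$. The sets $\Omega_v$, $v\in\sigma$, tend to $\Psi(z)$ in $\bF$, and $\delta_\sigma\to0$. Hence $\Phi(y)\to\Psi(z)$ in the flat topology, and \eqref{eq:simplex} together with lower semicontinuity gives convergence of the perimeters.
\end{proof}

\section{Walls and Cores}\label{sec:cores}

Fix $\Lambda>0$. Let $\cM$ be the set of minimal hypersurfaces in $\Int D$ with area at most $\Lambda$ and index at most one. A \emph{wall} is a finite union $\Gamma$ of elements of $\cM$. By unique continuation, a wall is a smooth hypersurface near $\cH^n$-almost every one of its points.

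\subsection{The cut perimeter}
A set $E\subset D$ of finite perimeter has traces $E^+,E^-\in\{0,1\}$ on the two sides of $\Gamma$. For a Borel set $O$, define
\begin{align*}
P_\Gamma(E;O)&:=P(E;O\setminus\Gamma)+\int_{\Gamma\cap O}(E^++E^-)\,d\cH^n\\
&\phantom{:}=P(E;O)+2\cH^n(\Gamma\cap E^{(1)}\cap O),
\end{align*}
and let $P_\Gamma(E)=P_\Gamma(E;M)$. This is the perimeter of $E$ after $D$ has been cut open along $\Gamma$.

\begin{lemma}\label{lem:cut}
For each open set $O$, the functional $P_\Gamma(\cdot\,;O)$ is submodular and lower semicontinuous in the flat topology.
\end{lemma}
\begin{proof}
Submodularity is clear from the first formula. Given $E$ and $\kappa>0$, use Vitali's theorem to cover all but area $\kappa$ of $\Gamma\cap O$ by finitely many disjoint closed balls $B_l\subset O$ with $P(E;\partial B_l)=0$, each divided by $\Gamma$ smoothly into two halves $B_l^\pm$. The functional
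\[ E'\mapsto P\Big(E';O\setminus\bigcup_lB_l\Big)+\sum_{l,\pm}P(E'\cap B_l^\pm;\Int B_l) \]
is lower semicontinuous and at most $P_\Gamma(E';O)$. At $E'=E$ it is at least $P_\Gamma(E;O)-2\kappa$.
\end{proof}

\begin{lemma}\label{lem:approx}
Suppose that $\Sigma\in\cM$ is the restriction of a minimal hypersurface $\Sigma'$ in a neighborhood of $D$, and let $d=\dist(\cdot,\Sigma')$. For every $E\subset D$ of finite perimeter there are $r_l\downarrow0$ such that $\limsup_lP(E\cap\{d>r_l\})\le P_\Sigma(E)$.
\end{lemma}
\begin{proof}
For almost every $r$,
\[ P(E\cap\{d>r\})\le P(E;M\setminus\Sigma')+\cH^n(E^{(1)}\cap\{d=r\}). \]
The average of the last term over $r\in(0,\rho)$ is $|E\cap\{d<\rho\}|/\rho$. As $\rho\to0$, the upper limit of this quotient is at most $\int_{\Sigma'}(E^++E^-)$. Over compact subsets of the smooth part, this follows from the trace theorem in Fermi coordinates. By the monotonicity formula and a covering argument, the rest contributes at most a constant times the area of $\Sigma'$ in an arbitrarily small neighborhood of its singular set. Since $E^{(1)}\subset\Int D$, we have $P(E;M\setminus\Sigma')+\int_{\Sigma'}(E^++E^-)=P_\Sigma(E)$.
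\end{proof}

\begin{definition}[Core]
A set $T\subset D$ of finite perimeter is a \emph{$\Gamma$-core} if there is $\eta>0$ such that $P_\Gamma(T')>P_\Gamma(T)$ for all $T'\subset T$ with $0<|T\setminus T'|\le\eta$.
\end{definition}

If $\Gamma'\subset\Gamma$, then $P_\Gamma-P_{\Gamma'}$ is monotone under inclusion. Hence a $\Gamma$-core is also a $\Gamma'$-core, and in particular a $\varnothing$-core.

\subsection{Crossing a core}
Let $U\Subset\Int D$ be open, with finitely many components $U_1,\dots,U_p$. We make the hypothesis
\begin{equation}\label{H}\tag{H}
\Sigma\cap\overline U=\varnothing\quad\text{for all }\Sigma\in\cM.
\end{equation}
We say that $\Sigma\in\cM$ \emph{clears} $U_a$ if the component of $\Int D\setminus\Sigma$ containing $U_a$ contains no $\Sigma$-core $T$ with $U_a\subset T$.

\begin{proposition}\label{prop:cross}
Assume \eqref{H}, and let $\Lambda'<\Lambda$. There is $\delta_0>0$, depending only on $D$ and $\Lambda-\Lambda'$, with the following property. Let $T$ be a $\varnothing$-core containing $U_a$. Suppose that a $\delta_0$-chain in $\cS$ with perimeters at most $\Lambda'$ joins a set $\Omega^+\supset T$ to a set $\Omega^-$ disjoint from $T$. Then some $\Sigma\in\cM$ clears $U_a$.
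\end{proposition}
\begin{proof}
Let $\theta=(\Lambda-\Lambda')/4$. Let $D'$ be a compact connected smooth domain with $D\subset\Int D'$. We consider functions on $D'$, and we let $\mathcal X$ be the affine space of $H^1$ functions equal to $2\chi_A-1$ on $\partial D'$.

\smallskip
\emph{Step 1: a path of low energy.}
Apply Lemma \ref{lem:replace} to the interval $[E\cap E',E\cup E']$ for each consecutive pair $E,E'$ in the chain, and pass from $E$ to the minimizer and from there to $E'$. We obtain a new chain from $\Omega^+$ to $\Omega^-$, with perimeters at most $\Lambda'+\omega(\delta_0)$, in which consecutive sets agree outside a ball of radius $r=\omega(\delta_0)$.

We take recovery sequences $u_j[E]$ for $T$ and for all sets of this chain at once, with the same parameters $\eps_j\to0$, in the usual way. That is, we mollify $\chi_E$ with a nonnegative kernel of small support, take the superlevel set at a common generic level in $(1/2,1)$, and compose its signed distance function with an odd monotone truncated profile. This construction is local and monotone. So for large $j$,
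\begin{equation}\label{eq:order}
u_j[T]\le u_j[\Omega^+],\qquad u_j[\Omega^-]\le-u_j[T],
\end{equation}
and the functions $u,u'$ of two consecutive sets agree outside a ball $B_{2r}(x)$.

Let $g_s$, $0\le s\le1$, be the profiles of balls growing from $x$, so that $g_0=-1$, $g_1=1$ on $B_{2r}(x)$, $g_s=-1$ outside $B_{4r}(x)$, and $\cE_{\eps_j}(g_s)\le cr^n$. The paths $\max\{u,g_s\}$ and $\max\{u',g_s\}$ end at the same function, and they add at most $cr^n$ to the energy. Thus, if $\delta_0$ is small and $j$ is large, then $u_j[\Omega^+]$ and $u_j[\Omega^-]$ are joined by a path in $\mathcal X$ with energy at most $\Lambda-2\theta$.

\smallskip
\emph{Step 2: a Morse function.}
Write $\eps=\eps_j$ and fix $q>n+1$. By the Sard--Smale theorem there are arbitrarily small $f\in L^q(D')$ for which all critical points on $\mathcal X$ of
\[ \cE^f(u):=\cE_\eps(u)-\int fu \]
are nondegenerate. This functional is $C^2$, is coercive, and satisfies the Palais--Smale condition, so it has finitely many critical points below each level. Call a critical point \emph{low} if its index is at most one and $\cE^f\le\Lambda-\theta$ there. We take $f=f_j$ so small that $\|f\|_{L^q}\le\eps$ and every low critical point is within $\eps^2$ in $C^1$ of a solution in $\mathcal X$ with index at most one and energy at most $\Lambda$. This is possible by elliptic estimates and the lower semicontinuity of the index.

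Solutions in $\mathcal X$ take values in $[-1,1]$. By Theorem \ref{thm:AC} and \eqref{H}, for large $j$ every low critical point satisfies $|v|>1/2$ on $U_a$. We call its sign on $U_a$ its \emph{color}.

We use the parabolic gradient flow of $\cE^f$. It obeys the comparison principle, and every orbit converges to a critical point. Let $v$ be an unstable critical point, with first eigenfunction $\psi>0$. For small $s>0$, the function $v-s\psi$ is a strict supersolution, so its orbit decreases through supersolutions to a critical point $v^\downarrow$. This is a local minimum. Otherwise, by the Hopf lemma, adding a small multiple of its own first eigenfunction to $v^\downarrow$ would give a subsolution below $v-s\psi$, and the orbit could not pass it. In the same way, the orbit of $v+s\psi$ increases to a local minimum $v^\uparrow$.

\smallskip
\emph{Step 3: a monotone change of color.}
Let $\eta$ be the constant in the core property of $T$. Let $w_j$ minimize $\cE_\eps(u)+\int|f|u$ among the functions that equal $-1$ on $\partial D'$ and satisfy
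\[ u\le u_j[T],\qquad\|u-u_j[T]\|_{L^1}\le2\eta. \]
Any $L^1$ limit of $w_j$ has the form $2\chi_{T'}-1$, with $T'\subset T$, $|T\setminus T'|\le\eta$ and $P(T')\le P(T)$. Hence $T'=T$, and the $L^1$ constraint is inactive for large $j$. Varying $w_j$ downwards, we see that $w_j$ is a weak subsolution for $\cE^f$. Since $W$ is even, $-w_j$ is a weak supersolution.

By \eqref{eq:order}, the orbit of $u_j[\Omega^+]$ stays above $w_j$. Let $v$ be its limit. Either $v$ or $v^\uparrow$ is a local minimum above $w_j$, and its color is positive because $w_j\to1$ in $L^1(U_a)$. Likewise $u_j[\Omega^-]$ leads to a local minimum of negative color. By Step 1, these two minima lie in the same component of $\{\cE^f<\Lambda-\theta\}$.

By Morse theory \cite[Chapter I]{chang}, components of sublevel sets merge only at critical points $v$ of index one. The components that merge are those containing $v\pm s\psi$, and hence $v^\uparrow$ and $v^\downarrow$. Therefore some low critical point $v_j$ of index one does not have the same color as both $v_j^\uparrow$ and $v_j^\downarrow$. The rest of the proof is not affected by changing the signs of all functions, of $f$ and of the boundary values. We may thus assume that, on $U_a$,
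\[ v_j>1/2,\qquad v_j^\downarrow<-1/2. \]

Let $v_{j,t}$, $0\le t\le1$, be the decreasing path of supersolutions that runs from $v_j$ along a segment to $v_j-s\psi$, and then along the flow to $v_j^\downarrow$. It is continuous in $C^0$. We claim that
\begin{equation}\label{eq:calibration}
\cE^f(\min\{u,v_{j,t}\})\le\cE^f(u)\qquad\text{for all }u\in H^1(D')\text{ with }u\le v_j.
\end{equation}
Let $a\ge b$ be two functions on the path, and let $h=(\min\{u,a\}-b)_+$. Then $0\le h\le a-b$, so $h\in H^1_0$. We have
\[ \cE^f(\min\{u,b\})+\cE^f(b+h)=\cE^f(\min\{u,a\})+\cE^f(b). \]
Since $b$ is a supersolution and $W''$ is bounded, $\cE^f(b+h)\ge\cE^f(b)-c_\eps\|a-b\|_{L^2}^2$. Now sum over a partition of $[0,t]$. The total error is at most $c_\eps\max\|a-b\|_{C^0}\,\|v_j-v_j^\downarrow\|_{L^1}$, which tends to $0$ with the mesh. This proves \eqref{eq:calibration}.

\smallskip
\emph{Step 4: the limit clears $U_a$.}
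Apply Theorem \ref{thm:AC} to the solutions close to $v_j$. Along a subsequence we obtain a minimal hypersurface $\Sigma'$ in $\Int D'$, with $\Sigma:=\Sigma'\cap\Int D\in\cM$. Let $R$ be the component of $\Int D'\setminus\Sigma'$ containing $U_a$. On compact subsets of $R$, $v_j\to1$ uniformly and the energy of $v_j$ tends to $0$.

Suppose that $\Sigma$ does not clear $U_a$. Then there is a $\Sigma$-core $T_*$, with constant $\eta_*$, such that $U_a\subset T_*\subset R\cap D$. Put $\mu=\min\{\eta_*,|U_a|/2\}$. Let $E_l=T_*\cap\{d>r_l\}$ be given by Lemma \ref{lem:approx}. For large $l$ we have $U_a\subset E_l\Subset R$.

Fix such an $l$. Take a recovery sequence $y_j$ for $E_l$, with values in $[-1,1]$ and equal to $-1$ outside a fixed compact subset of $R$, and let $\tilde y_j=\min\{y_j-\eps_j^2,v_j\}$. Since $v_j\ge-1-\eps_j^2$, the minimum can differ from $y_j-\eps_j^2$ only on that compact set. So $\tilde y_j\to2\chi_{E_l}-1$ in $L^1$, and $\limsup\cE_{\eps_j}(\tilde y_j)\le P(E_l)$. Because $v_j^\downarrow<-1/2$ on $U_a$, for large $j$ there is $t_j$ with
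\[ \int\big(\tilde y_j-\min\{\tilde y_j,v_{j,t_j}\}\big)=2\mu. \]
By \eqref{eq:calibration} and the Modica--Mortola theorem, we obtain in the limit a set $E_l'\subset E_l$ with $|E_l\setminus E_l'|=\mu$ and $P(E_l')\le P(E_l)$.

The set $E'_l$ is at positive distance from $\Sigma$, so $P_\Sigma(E_l')=P(E_l')$. Letting $l\to\infty$ and using Lemma \ref{lem:cut}, we find $T'\subset T_*$ with $|T_*\setminus T'|=\mu$ and $P_\Sigma(T')\le P_\Sigma(T_*)$. This contradicts the core property.
\end{proof}

\section{Localization in Compact Domains}\label{sec:compact}

We now prove the contrapositive of Theorem \ref{thm:main} inside $D$. Write $\Omega_z=\Phi_0(z)$ for $z\in Z$, and $K=\Span_Z(\Phi_0)$. Recall that $M\setminus K=O_0\sqcup O_1$. We take $A$ to be one of the sets $\Omega_z$.

\begin{theorem}\label{thm:fill}
Suppose that $K\subset U$ and that \eqref{H} holds. Suppose also that, for some $\Lambda'<\Lambda$, any two of the sets $\Omega_z$ are joined by a flat-continuous path in $\cS$ with perimeters at most $\Lambda'$. Then for every $\kappa>0$ there is an $\bF$-continuous map $\Phi:X\to\cS$ with $\Phi=\Phi_0$ on $Z$ and $\sup_xP(\Phi(x))\le S+\kappa$.
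\end{theorem}

Note that $S\le\Lambda'$. The proof occupies the rest of this section. Fix $\delta\in(0,\delta_0]$, with $\delta_0$ as in Proposition \ref{prop:cross}.

\subsection{Choice of the wall}
For a wall $\Gamma$, let $G(\Gamma)$ be the union of the components of $\Int D\setminus\Gamma$ that meet $U$. By \eqref{H} it contains $U$, and it has at most $p$ components. When $\Gamma$ grows, the volume of $G(\Gamma)$ does not increase and the number of its components does not decrease. So we can choose a wall $\Gamma$ such that
\begin{itemize}
\item the number of components of $G(\Gamma)$ is the largest possible,
\item $|G(\Gamma)|$ is within $\delta$ of its infimum over all walls,
\item for each $a$, if some element of $\cM$ clears $U_a$, then $\Gamma$ contains such an element.
\end{itemize}
Let $G_i$ be the components of $G(\Gamma)$. The first two conditions imply:
\begin{equation}\label{eq:maximal}
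\parbox{0.82\textwidth}{For every $\Sigma\in\cM$ and every $i$, some component $G_i'$ of $G_i\setminus\Sigma$ contains $U\cap G_i$ and satisfies $|G_i\setminus G_i'|\le\delta$.}
\end{equation}

Each $G_i$ has finite perimeter, since $\partial G_i\subset\Gamma\cup\partial D$. For $E\subset G_i$ of finite perimeter, define
\[ J_i(E):=P_\Gamma(E;O_0\cup K)+P_\Gamma(G_i\setminus E;O_1). \]
The two measures in this formula agree on $U$. Hence, if $\zeta:M\to[0,1]$ is continuous, equal to $0$ on $O_0\setminus U$ and equal to $1$ on $O_1\setminus U$, then
\[ J_i(E)=\int(1-\zeta)\,dP_\Gamma(E;\cdot)+\int\zeta\,dP_\Gamma(G_i\setminus E;\cdot). \]
By Lemma \ref{lem:cut} and the layer cake formula, $J_i$ is submodular and lower semicontinuous. Its sublevel sets are compact, because $P(E)\le J_i(E)+P(G_i)$.

If $\Omega$ agrees with $A$ outside $G(\Gamma)$, then by considering $K$, $O_0$ and $O_1$ separately we see that
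\begin{equation}\label{eq:sum}
P(\Omega)\le\sum_iJ_i(\Omega\cap G_i),\qquad\text{with equality when }\Omega=\Omega_z.
\end{equation}
Replacing all sets by their complements exchanges $O_0$ with $O_1$, and $J_i(E)$ with $J_i(G_i\setminus E)$. So each statement below has a \emph{dual} statement for complements in $G_i$.

\subsection{Local minimizers}
Fix $i$, and write $G=G_i$ and $J=J_i$.

\begin{lemma}\label{lem:wall}
Suppose that $\Theta\subset G$ satisfies $J(\Theta)\le S$, and that $J(\Theta)\le J(E)$ for all $E\subset G$ with $|E\triangle\Theta|\le\delta/2$. Then the closure $\Sigma$ of $\partial\Theta\cap G$ in $\Int D$ belongs to $\cM$.
\end{lemma}
\begin{proof}
In $G$, the set $\Theta$ minimizes perimeter under perturbations of small volume. So $\partial\Theta\cap G$ is a stable minimal hypersurface in $G$, of area at most $S$. Write $\Gamma$ as a finite union of elements of $\cM$, and let $\Gamma_s$ be the union of their singular sets. We claim that $\Sigma\cap\Gamma\subset\Gamma_s$.

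Let $x\in\Gamma\setminus\Gamma_s$. By duality we may assume that $x\in O_0$. In a small ball $B\subset O_0\cap\Int D$ about $x$, the wall is a finite union of smooth minimal disks through $x$. If $B$ is small enough, each side $Y$ of each disk minimizes perimeter in $B$, since the disk is a leaf of a local foliation by minimal hypersurfaces. By submodularity,
\begin{equation}\label{eq:side}
P(E\cap Y;B)\le P(E;B)\qquad\text{whenever }E\setminus Y\Subset B.
\end{equation}
Choose one side of each disk, and call the intersection $Q$ of these sides a \emph{cell}. At almost every point of $\Gamma\cap B$, the two sides of $\Gamma$ belong to different cells. Hence $P_\Gamma(E;B)=\sum_QP(E\cap Q;B)$ for every $E$. Moreover, $P_\Gamma(\cdot\,;B)$ does not increase when a set is intersected with $G$.

Let $E\triangle(\Theta\cap Q)\Subset B$. Comparing $\Theta$ with $(\Theta\setminus Q)\cup(E\cap Q\cap G)$, and then applying \eqref{eq:side} to each of the chosen sides, we get
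\[ P(\Theta\cap Q;B)\le P(E\cap Q\cap G;B)\le P(E\cap Q;B)\le P(E;B). \]
Thus $\Theta\cap Q$ minimizes perimeter in $B$. If its boundary contains $x$, then its tangent cones at $x$ lie in a half-space. The boundary is then smooth near $x$, and by the Hopf maximum principle it coincides near $x$ with one of the disks. In either case, $\partial(\Theta\cap Q)\subset\Gamma$ near $x$. This holds for every cell, so $x\notin\Sigma$, and the claim follows.

Now let $x\in\Gamma_s$. Comparing $\Theta$ with $\Theta\setminus B_r(x)$ if $x\in O_0$, and dually if $x\in O_1$, gives $\cH^n(\Sigma\cap B_r(x))\le cr^n$ for small $r$, locally uniformly in $x$. Since $\dim\Gamma_s\le n-7$, the usual cutoff argument extends stationarity and stability across $\Gamma_s$. The singular set of $\Sigma$ lies in the union of $\Gamma_s$ and the singular set of $\partial\Theta\cap G$. Hence $\Sigma\in\cM$.
\end{proof}

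\subsection{Descent}
We say that $E\subset G$ \emph{collapses} if there is a $\delta$-chain $E=E_0\supset E_1\supset\dots\supset E_N$ with $|E_N|\le\delta$, such that for each $l$,
\begin{equation}\label{eq:outer}
J(E_l)\le J(E')\qquad\text{whenever }E_l\subset E'\subset E.
\end{equation}
We say that $E$ \emph{fills} if it has the dual property.

\begin{lemma}\label{lem:descent}
Suppose that $J(E)\le S$ and that $E$ does not collapse. Then a $\delta$-chain of subsets of $G$, along which $J\le J(E)$, joins $E$ to a set $\Theta$ such that $U\cap G\subset\Theta$, $|G\setminus\Theta|\le\delta$, and
\begin{equation}\label{eq:strict}
J(\Theta')>J(\Theta)\qquad\text{whenever }\Theta'\subset\Theta\text{ and }0<|\Theta\setminus\Theta'|\le\delta/2.
\end{equation}
\end{lemma}
\begin{proof}
Let $E_0=E$. Given $E_l$, minimize $J$ among the subsets of $E_l$ within flat distance $\delta$ of $E_l$, and let $E_{l+1}$ be a minimizer of least volume. Stop after the first step that removes volume at most $\delta/2$, and call the resulting set $E_N$. By its definition, $E_N$ satisfies \eqref{eq:strict}.

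Property \eqref{eq:outer} holds by induction, since for $E_{l+1}\subset E'\subset E$ we have
\[ J(E')\ge J(E'\cap E_l)+J(E'\cup E_l)-J(E_l)\ge J(E'\cap E_l)\ge J(E_{l+1}). \]
As $E$ does not collapse, $|E_N|>\delta$.

Now let $\Theta_0=E_N$. Given $\Theta_l$, minimize $J$ among its supersets in $G$ within flat distance $\delta$, and let $\Theta_{l+1}$ again be a minimizer of least volume. Property \eqref{eq:strict} passes from $\Theta_l$ to $\Theta_{l+1}$. Indeed, if $\Theta'\subset\Theta_{l+1}$ and $|\Theta_{l+1}\setminus\Theta'|\le\delta/2$, then
\[ J(\Theta')\ge J(\Theta'\cup\Theta_l)+J(\Theta'\cap\Theta_l)-J(\Theta_l)\ge J(\Theta_{l+1}), \]
and equality forces both $\Theta_l\subset\Theta'$ and $\Theta'\cup\Theta_l=\Theta_{l+1}$. Stop after the first step that adds volume at most $\delta/2$, and call the resulting set $\Theta$.

The set $\Theta$ minimizes $J$ among its subsets and among its supersets within flat distance $\delta/2$. By submodularity it satisfies the hypotheses of Lemma \ref{lem:wall}. By \eqref{eq:maximal}, it therefore contains or misses a set $G'\supset U\cap G$ with $|G\setminus G'|\le\delta$. Since $|\Theta|>\delta$, it contains $G'$.
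\end{proof}

\begin{lemma}\label{lem:dichotomy}
Either $\Omega_z\cap G$ collapses for every $z\in Z$, or $\Omega_z\cap G$ fills for every $z\in Z$.
\end{lemma}
\begin{proof}
Suppose that $\Omega_z\cap G$ does not collapse and that $\Omega_{z'}\cap G$ does not fill. Lemma \ref{lem:descent} and its dual give sets $\Theta^+$ and $\Theta^-$. The first contains $U\cap G$, has $|G\setminus\Theta^+|\le\delta$, and satisfies \eqref{eq:strict}. The second is disjoint from $U$, has $|\Theta^-|\le\delta$, and satisfies the dual of \eqref{eq:strict}. Define
\[ T:=(\Theta^+\setminus O_1)\cup\big((G\setminus\Theta^-)\cap O_1\big). \]
Then $U\cap G\subset T\subset G$. The set $T$ agrees with $\Theta^+$ on $O_0\cup U$, and with $G\setminus\Theta^-$ on $O_1\cup U$.

We claim that $T$ is a $\Gamma$-core. For small $\eta\le\delta/2$, minimize $P_\Gamma$ among the subsets of $T$ within flat distance $\eta$. Let $T'$ be a minimizer of least volume, and let $N=T\setminus T'$. We must show that $N$ is null. For a ball $B_r(x)\Subset U\cap G$, the set $T'\cup B_r(x)$ is a competitor, so $P(N;B_r(x))\le\cH^n(N^{(1)}\cap\partial B_r(x))$ for almost every $r$. Together with the isoperimetric inequality, this gives the usual lower density bound for $N$ in $U\cap G$. Hence, if $\eta$ is small, $N$ is disjoint from a neighborhood of $K$. The sets $N_0=N\cap O_0$ and $N_1=N\cap O_1$ then have their closures in $O_0$ and $O_1$, and
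\[ 0\ge P_\Gamma(T')-P_\Gamma(T)=\big[J(\Theta^+\setminus N_0)-J(\Theta^+)\big]+\big[J(\Theta^-\cup N_1)-J(\Theta^-)\big]. \]
By \eqref{eq:strict} and its dual, $N_0$ and $N_1$ are null. This proves the claim.

Next let
\[ \Omega^+=(\Omega_z\setminus G)\cup\Theta^+\cup(G\cap O_1),\qquad\Omega^-=(\Omega_{z'}\setminus G)\cup(\Theta^-\setminus O_0). \]
Then $T\subset\Omega^+$ and $T\cap\Omega^-=\varnothing$. Adding $G\cap O_1$ to $\Theta^+$ changes it by volume at most $\delta$. It does not increase $J$, since it makes the term $P_\Gamma(G\setminus\Theta^+;O_1)$ vanish and leaves the other term unchanged. The dual statement holds for removing $O_0$ from $\Theta^-$. By Lemma \ref{lem:descent} and \eqref{eq:sum}, there are therefore $\delta$-chains in $\cS$ with perimeters at most $S$ from $\Omega^+$ to $\Omega_z$ and from $\Omega_{z'}$ to $\Omega^-$. By hypothesis, $\Omega_z$ and $\Omega_{z'}$ are joined by a $\delta$-chain in $\cS$ with perimeters at most $\Lambda'$.

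Pick a component $U_a\subset G$. By Proposition \ref{prop:cross}, some element of $\cM$ clears $U_a$, so $\Gamma$ contains such an element $\Sigma$. But $T$ is a $\Sigma$-core, and $U_a\subset T\subset G$, where $G$ is a connected subset of $\Int D\setminus\Sigma$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fill}}
We first contract the family in a single component $G$. By Lemma \ref{lem:dichotomy} and duality, we may assume that every $E_z:=\Omega_z\cap G$ collapses, by a chain $E_z=E_{z,0}\supset\dots\supset E_{z,N_z}$ with $N_z\ge1$.

For each $z$ there is $\rho_z\in(0,\delta]$ such that, for all $l$,
\begin{equation}\label{eq:truncate}
J(E\cap E_{z,l})\le J(E)+\delta\qquad\text{whenever }E\subset G\text{ and }|E\setminus E_z|\le\rho_z.
\end{equation}
Otherwise, for some $l$, submodularity gives sets $E^j$ with $|E^j\setminus E_z|\to0$ and $J(E^j\cup E_{z,l})<J(E_{z,l})-\delta$. A subsequence of $E^j\cup E_{z,l}$ then converges to a set that violates \eqref{eq:outer}.

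Since $\dim Z\le k$, there are a finite open cover $\{V_\alpha\}$ of $Z$ of multiplicity at most $k+1$, and points $z_\alpha\in Z$, such that $|E_z\triangle E_{z_\alpha}|\le\rho_{z_\alpha}$ for $z\in V_\alpha$. Choose continuous functions $t_\alpha:Z\to[0,1]$ with support in $V_\alpha$ and with $\max_\alpha t_\alpha\equiv1$. For $(z,s)\in Z\times[0,1]$, put
\[ E(z,s):=E_z\cap\bigcap_{\alpha\,:\,st_\alpha(z)>0}E_{z_\alpha,\,l_\alpha},\qquad l_\alpha=\lceil N_{z_\alpha}\,s\,t_\alpha(z)\rceil. \]
Then $E(z,0)=E_z$ and $|E(z,1)|\le\delta$. The hypothesis of \eqref{eq:truncate} is inherited by subsets, so we can apply it once for each $\alpha$ and obtain
\[ J(E(z,s))\le J(E_z)+(k+1)\delta. \]
Near a given $(z,s)$, at most $k+1$ indices $\alpha$ occur, and each $l_\alpha$ takes at most two consecutive values. Changing one $l_\alpha$ in this way, possibly from $0$ to $1$, changes the set by volume at most $2\delta$. So every $(z,s)$ has a neighborhood whose image has flat diameter at most $(2k+3)\delta$.

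We do this, or its dual, in every $G_i$. Let $\Omega(z,s)\in\cS$ be the set that consists of these pieces in $G(\Gamma)$ and agrees with $A$ elsewhere. Then $\Omega(z,0)=\Omega_z$, and any two of the sets $\Omega(z,1)$ are within flat distance $2p\delta$. By \eqref{eq:sum},
\[ P(\Omega(z,s))\le S+p(k+1)\delta. \]
Let $\pi$ be a retraction onto $Z$ of an open neighborhood $V\subset X$ of $Z$. Let $s:X\to[0,1]$ be continuous, equal to $0$ on $Z$ and equal to $1$ near $X\setminus V$. Define $\Psi(x)=\Omega(\pi(x),s(x))$ on $V$, and $\Psi(x)=\Omega(z_0,1)$ elsewhere, for a fixed $z_0\in Z$. Lemma \ref{lem:extend}, with $p(2k+3)\delta$ in place of $\delta$, gives an $\bF$-continuous extension $\Phi$ of $\Phi_0|_Z$ with
\[ \sup_xP(\Phi(x))\le S+p(k+1)\delta+k\,\omega\big(kp(2k+3)\delta\big). \]
The wall depends on $\delta$, but $p$, $k$ and $\omega$ do not. Taking $\delta$ small finishes the proof. \qed

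\section{Localization in Complete Manifolds}

\subsection{Proof of Theorem \ref{thm:main}}
Let $K=\Span_Z(\Phi_0)$ and $\bL_1=\bL_1(\Phi_0,M)$. By Lemma \ref{lem:basic}, it suffices to find a minimal hypersurface in $M$ that meets $K$ and has area at most $\bL_1$ and index at most one. We can then take a connected component that meets $K$.

Suppose that there is none. By Theorem \ref{thm:compactness}, there are $\Lambda>\bL_1$, a compact domain $D_0$ and a neighborhood $U\Subset\Int D_0$ of $K$, such that no minimal hypersurface in $\Int D_0$ with area at most $\Lambda$ and index at most one meets $\overline U$. We may take $U$ to be a finite union of balls. By restriction, \eqref{H} holds for every $D\supset D_0$.

Fix $\Lambda'\in(\bL_1,\Lambda)$. Choose one point in each of the finitely many components of $Z$, and join the corresponding sets by paths with perimeters at most $\Lambda'$. Take $D\supset D_0$ so large that its interior contains the spans of these paths and of $\Phi_0$. Within a component of $Z$, the map $\Phi_0$ itself provides paths with perimeters at most $S$. So Theorem \ref{thm:fill} applies, and Lemma \ref{lem:basic}(3) gives $\bL(\Phi_0,M)\le S+\kappa$ for every $\kappa>0$. This contradicts the hypothesis. \qed

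\subsection{Sharpness}\label{sec:sharp}

\begin{example}[Area and index]
Let $\Phi_0$ run from $\varnothing$ to the round sphere $S^{n+1}$ through concentric caps. By the isoperimetric inequality, $\bL_1(\Phi_0,M)=\bL(\Phi_0,M)=\cH^n(S^n)$. Every nonempty minimal hypersurface in $S^{n+1}$ is unstable and has area at least $\cH^n(S^n)$. So neither bound in Theorem \ref{thm:main} can be lowered.
\end{example}

\begin{example}[Dimension]
On the complete hyperbolic thrice-punctured sphere, take a path from $\varnothing$ to the complement of three cusps bounded by very short horocycles. The relative isoperimetric inequality in a fixed disk shows that the width exceeds the perimeters of the endpoints. This surface has no simple closed geodesic, so Theorem \ref{thm:main} fails for $n+1=2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $a$ be a Morse function on $S^1$ whose critical points $t_1,\dots,t_8$, in cyclic order, have the values
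\[ 26,\ 28,\ 26,\ 28,\ 26,\ 27,\ 20,\ 28. \]
Give $M=S^1\times S^2$ the metric $\lambda^2dt^2+\frac{a(t)}{4\pi}g_{S^2}$, so that the slice at $t$ has area $a(t)$. We will choose $\lambda$ large and then $\tau>0$ small. Let $\Phi_0$ consist of the sets $(x,y)\times S^2$, where $y=t_5+\tau$ and $x$ runs from $t_1+\tau$ to $t_3-\tau$.

Another path with the same endpoints moves $x$ to $t_1$, then $y$ to $t_7$, then $x$ to $t_3$, then $y$ back to $t_5+\tau$, and finally $x$ to $t_3-\tau$. For small $\tau$, its largest perimeter is $26+27$. So $\bL(\Phi_0,M)\le53$.

The set $\Omega_*=(t_1,t_5)\times S^2$ has perimeter $52$ and strictly stable boundary. By \cite[Theorem 1.1]{IM}, it is the unique minimizer of perimeter in a flat neighborhood. By compactness, the sets at a fixed small flat distance from $\Omega_*$ have perimeter at least $52+c$, where $c>0$ does not depend on $\tau$. For small $\tau$, every competing path contains such a set, while $S\to52$ as $\tau\to0$. Therefore
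\[ 52<S<\bL(\Phi_0,M)\le53. \]

Now let $V$ be a stationary integral varifold of mass at most $53$. By the monotonicity formula, the number and the diameters of the components of its support are bounded independently of $\lambda\ge1$. So the $t$-range of each component is an arc of length $O(1/\lambda)$. By the maximum principle, $a'\ge0$ at the lower end of this arc and $a'\le0$ at the upper end. Hence, for large $\lambda$, each component either is the slice at a local minimum of $a$, or has a local maximum $t_i$ in its range.

As $\lambda\to\infty$, components of the second kind subconverge to compactly supported stationary integral varifolds in a product $\R\times S^2$ whose slices have area $a(t_i)$. Testing with the vector field $t\,\partial_t$ shows that such a limit is a sum of slices with integer multiplicities. So the mass of each component is within $o(1)$ of a positive integer multiple of the corresponding critical value.

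A component that meets $\Span(\Phi_0)=\big([t_1+\tau,t_3-\tau]\cup\{t_5+\tau\}\big)\times S^2$ must have $t_2$ in its range. If there is one, the mass of $V$ is within $o(1)$ of $28$ plus a nonnegative integer combination of $20$, $26$, $27$ and $28$. No such number lies strictly between $48$ and $54$. For large $\lambda$, uniformly in small $\tau$, the mass of $V$ is therefore not in $[52,53]$.
\end{proof}

\section{Existence in Balanced Manifolds}\label{sec:balanced}

Let $M$ be non-compact. We state the definition from \cite{stryker} in terms of sets. Write $M\setminus K_0=E\sqcup F$, where $K_0$ is a compact smooth domain and $E$ and $F$ are unions of components of $M\setminus K_0$. Let $\cO$ be the class of sets in $\cC(M)$ that agree with $E$ outside a compact set. With $B_r$ the ball about a fixed point, put
\begin{align*}
\cA_E&=\lim_{r\to\infty}\inf\{P(\Omega)\mid\Omega\in\cO,\ \Omega\cap(F\cup B_r)=\varnothing\},\\
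\cA_F&=\lim_{r\to\infty}\inf\{P(\Omega)\mid\Omega\in\cO,\ \Omega\supset E\cup B_r\}.
\end{align*}
The manifold is \emph{balanced} if $\cA_E=\cA_F$ for some such decomposition.

\begin{proof}[Proof of Theorem \ref{thm:balanced}]
We follow the case division of \cite[\S5]{stryker}. Let $\cA=\cA_E=\cA_F$ and $m=\inf_{\cO}P$. Then $m$ is finite and $m\le\cA$. Every minimizing sequence $\Omega_j\in\cO$ subconverges in $L^1_{\mathrm{loc}}$ to a set $\Omega_\infty$ with $P(\Omega_\infty)\le m$. Cutting and pasting along large spheres shows that $\Omega_\infty$ minimizes perimeter under compact perturbations. So $\partial\Omega_\infty$ is a stable minimal hypersurface of finite area, and we are done if it is nonempty.

Suppose that $m<\cA$. If $\Omega_\infty=\varnothing$, then for almost every large $r$ the sets $(\Omega_j\setminus B_r)\cap E$ have perimeter at most $m+o(1)$ along a subsequence. This gives $\cA_E\le m$, a contradiction. In the same way, $\Omega_\infty\ne M$. Hence $\partial\Omega_\infty$ is nonempty.

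Suppose that $m=\cA$. Choose $\Omega_j^0,\Omega_j^1\in\cO$ with $\Omega_j^0\cap B_j=\varnothing$ and $B_j\subset\Omega_j^1$, whose perimeters tend to $m$. Join them by an $\bF$-continuous path $\Phi^j$, which exists by Lemma \ref{lem:extend} with $\delta$ large. If $\bL(\Phi^j,M)>\max\{P(\Omega_j^0),P(\Omega_j^1)\}$ for some $j$, then Theorem \ref{thm:main} gives the required hypersurface. Otherwise there are paths in $\cO$ with perimeters at most $m+o(1)$, along which the volume inside $B_1$ runs from nearly $0$ to nearly $|B_1|$. On each path, choose a set $\Omega_j$ with $|\Omega_j\cap B_1|=|B_1|/2$. This is a minimizing sequence whose limit has nonempty boundary.
\end{proof}

\end{document}
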